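# ON THE LIMITS OF GEOMETRICAL ABSORPTION IN THE ELECTROPRODUCTION ON NUCLEI

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on the $A$-dependence of hadron attenuation which hold for every distribution of formation lengths and for fluctuating, time-dependent cross sections. For uniform nuclei at equal energy, the attenuation on a light target fixes the largest possible attenuation on a heavier one, and we find it in closed form. For a family of diffuse nuclei and growing cross sections, we prove that the effective Glauber cross section cannot increase with nuclear size if the formation lengths are stretched together with the nucleus. Both bounds are attained. A third, weaker one holds for arbitrary densities. The factor of two noticed between the HERMES attenuations on neon and nitrogen violates the first bound at the central values, but the violation lies within the systematic error.

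## 1. Introduction

Fiałkowski and Wit [1] compared the HERMES multiplicity ratios [2, 3, 4] with an absorption model based on PYTHIA [5]. They noticed that the attenuation on neon looks about twice as large as on nitrogen, although the radii differ by only about 15%. They suggested that no simple geometrical absorption picture can account for this. Their evidence was one model and the comparison of radii. This does not settle the question, because a formation length close to the diameter of the smaller nucleus makes the ratio of attenuations arbitrarily large.

Other studies of the $A$-dependence also rest on particular assumptions about hadron formation. Accardi et al. [6] showed that a smooth distribution of formation lengths gives an $A^{2/3}$ law at leading order. Blok and Lapikás [7] found exponents between 0.4 and 0.6 for an exponential distribution, realistic densities and weak absorption. Later analyses fit selected growth laws of the cross section [8], selected distributions of the formation length [9], or parametrized nuclear fragmentation functions [10].

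Scaling arguments are closer to our approach. Scaling with the formation time on a given nucleus was studied in [11]. Scaling laws linking different nuclei, and effective cross sections, were used for colour transparency by Ralston, Pire and Jain and by Nikolaev; see [12]. It is also well known that fluctuations of the cross section make thick targets more transparent [13]. We know of no earlier bounds relating two nuclei which hold for all formation laws.

Here we find the largest $A$-dependence that absorption can produce. This turns the suggestion of [1] into a theorem with an exact range of validity. Section 2 contains the bounds and their proofs. Section 3 applies them to nitrogen, neon and krypton, and Section 4 collects the conclusions.

## 2. The model and the bounds

Let $\rho_A$ be the density of absorbing nucleons and $\mathcal N_A=\int\rho_A$. The photon is absorbed at a point $\mathbf x$ distributed as $\rho_A/\mathcal N_A$. The produced system moves along the unit vector $\mathbf e$, and after a distance $t$ its cross section is $\sigma(t/\gamma)\ge0$. We call the function $\sigma$ a *history*. The factor $\gamma$ stretches all formation lengths.

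The history may change from event to event. Its distribution is arbitrary, but independent of $\mathbf x$ and of the target. Denoting the average over histories by $\langle\cdot\rangle$, the multiplicity ratio is

$$
R_A(\gamma)=\Big\langle\int d^3x\,\frac{\rho_A(\mathbf x)}{\mathcal N_A}\,e^{-X_A}\Big\rangle,\qquad
X_A=\int_0^\infty dt\,\sigma(t/\gamma)\,\rho_A(\mathbf x+t\mathbf e). \tag{1}
$$

The attenuation is $D_A=1-R_A$. As in [1, 5], we neglect secondary production and absorption in the deuteron. The model of [1] corresponds to step histories with the position of the step drawn from PYTHIA. Averaging over an experimental bin is part of $\langle\cdot\rangle$.

We use one standard fact repeatedly [14].

**(L)** If the ratio $f_2/f_1$ of two probability densities on the line is non-decreasing (the value $\infty$ is allowed), then each quantile of $f_2$ is at least the same quantile of $f_1$. Hence every non-decreasing function has at least as large a mean under $f_2$.

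### Equal energies

We first set $\gamma=1$ and take uniform spheres of radius $r$ and density $\rho$. The distance $L$ from the vertex to the surface has the density

$$
f(L)=\frac{3}{4r}\Big(1-\frac{L^2}{4r^2}\Big),\qquad 0<L<2r .
$$

For the step history $\sigma_h\theta(t-l)$ with $0\le l\le 2r$, put $u=l/2r$, $\tau=2r\rho\sigma_h$ and $\eta=\tau(1-u)$. The attenuation is

$$
d(l)=\frac32\int_u^1 d\xi\,(1-\xi^2)\big(1-e^{-\tau(\xi-u)}\big)
=\frac{3(1+\tau)\big(1-\eta+\frac12\eta^2-e^{-\eta}\big)-\frac12\eta^3}{\tau^3}. \tag{2}
$$

It decreases strictly to $d(2r)=0$. For two nuclei with $r_A<r_B$ we may therefore define $F$ by

$$
F\big(d_A(l)\big)=d_B(l),\qquad 0\le l\le 2r_A .
$$

**Bound 1.** *Let $r_A<r_B$, $\rho_B\le\rho_A$ and $\rho_Br_B\ge\rho_Ar_A$. For any distribution of histories with $0\le\sigma\le\sigma_h$,*

$$
D_B\le F(D_A). \tag{3}
$$

*For each possible $D_A$, equality holds for a single fixed formation length. The ratio $F(D)/D$ is non-increasing.*

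*Proof.* Consider first one history and let $\Sigma(L)=\int_0^L\sigma\,dt$. Then

$$
D_A=\iint_{0<q<\Sigma(L)}w_A\,dL\,dq,\qquad w_A(L,q)=\rho_Ae^{-\rho_Aq}f_A(L),
$$

and likewise for $B$. The ratio $w_B/w_A$ is non-decreasing in $q$, because $\rho_B\le\rho_A$. It is non-decreasing in $L$, because $r_B>r_A$.

Since $\Sigma(L)\le\sigma_hL$, there is an $l\le2r_A$ with $d_A(l)=D_A$. Let $\Sigma_l(L)=\sigma_h\max(L-l,0)$. The difference $\Sigma-\Sigma_l$ is non-negative for $L\le l$ and non-increasing for $L\ge l$. So it is non-negative up to some $L_*\in[l,\infty]$ and negative afterwards.

If $L_*\ge2r_A$, the equality $D_A=d_A(l)$ forces $\Sigma=\Sigma_l$ on $[0,2r_A]$. Then $\Sigma\le\Sigma_l$ everywhere, and $D_B\le d_B(l)$.

If $L_*<2r_A$, put $q_*=\Sigma(L_*)$ and let $C$ be the value of $w_B/w_A$ at $(L_*,q_*)$. The region lying under $\Sigma$ but not under $\Sigma_l$ has $L\le L_*$ and $q\le q_*$, so $w_B\le Cw_A$ there. The region lying under $\Sigma_l$ but not under $\Sigma$ has $L\ge L_*$ and $q\ge q_*$, so $w_B\ge Cw_A$ there. Hence

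$$
D_B-d_B(l)\le C\,[D_A-d_A(l)]=0 .
$$

To average over histories we show that $F$ is concave. Differentiating the integral in (2) twice gives

$$
-\frac{d''(l)}{d'(l)}=\frac{\kappa(u,\tau)}{2r},\qquad
\kappa(u,\tau)=\frac{\int_u^1 2\xi\,e^{-\tau\xi}d\xi}{\int_u^1(1-\xi^2)\,e^{-\tau\xi}d\xi}.
$$

Thus $\kappa$ is the mean of the increasing function $2\xi/(1-\xi^2)$ with the weight $(1-\xi^2)e^{-\tau\xi}\theta(\xi-u)$. By (L), it increases with $u$ and decreases with $\tau$. We have $u_B\le u_A$, $\tau_B\ge\tau_A$ and $r_B>r_A$, so

$$
\frac{d}{dl}\ln\frac{d_B'}{d_A'}=\frac{\kappa(u_A,\tau_A)}{2r_A}-\frac{\kappa(u_B,\tau_B)}{2r_B}\ge0 .
$$

The slope $F'=d_B'/d_A'$ therefore grows with $l$, that is, it falls with $D_A$. Jensen's inequality now gives (3). Concavity and $F(0)>0$ give the last statement. ∎

### Rescaled energies

We now drop both the sharp nuclear edge and the upper limit on $\sigma$. In exchange, we compare the two nuclei at different values of $\gamma$.

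**Bound 2.** *Let $\rho_A$ and $\rho_B$ be any densities with $\lambda\rho_B(\lambda\mathbf x)\le k\rho_A(\mathbf x)$ for all $\mathbf x$, where $k\ge1$. Put $M=k\lambda^2\mathcal N_A/\mathcal N_B$. For arbitrary histories,*

$$
D_B(\lambda\gamma)\le M\big[1-R_A(\gamma)^k\big]\le Mk\,D_A(\gamma). \tag{4}
$$

*If the shapes are the same, $\lambda\rho_B(\lambda\mathbf x)=k\rho_A(\mathbf x)$, then $M=1$ and*

$$
R_A(\gamma)^k\le R_B(\lambda\gamma)\le R_A(\gamma). \tag{5}
$$

*Proof.* In (1) for $B$, substitute $\mathbf x\to\lambda\mathbf x$ and $t\to\lambda t$. The optical depth becomes at most $kX_A$, and the distribution of vertices at most $M$ times that of $A$. By Jensen's inequality the mean of $e^{-kX_A}$ is at least $R_A^k$. Together with $1-R^k\le k(1-R)$, this gives (4). For equal shapes both estimates from the substitution are equalities, and $kX_A\ge X_A$ gives the upper limit in (5). ∎

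For nuclei of equal shape and density, $k=\lambda=(B/A)^{1/3}$. A behaviour $D\propto A^\alpha\gamma^{-\beta}$ then requires

$$
\beta/3\le\alpha\le(1+\beta)/3 .
$$

The Glauber law $A^{1/3}$, with $\beta=0$, and the $A^{2/3}$ law of [6], with $\beta=1$, both lie on the upper edge.

The lower limit in (5) is not attained in general, and (4) loses accuracy when the shapes differ. Both defects can be removed for *growing* histories, meaning that $\sigma$ is finite and non-decreasing in each event. We use the densities

$$
\rho(\mathbf x)=\rho_0\,(1-\mathbf x^2/r^2)^n,\qquad |\mathbf x|<r,\quad n\ge0 . \tag{6}
$$

They range from the uniform sphere ($n=0$) to the Gaussian ($n\to\infty$). With $p=n+\frac12$, the central thickness, the central chord and the mean square radius are

$$
T=\frac{(p+1)\mathcal N}{\pi r^2},\qquad
\ell=\frac{T}{\rho_0}=r\int_{-1}^1(1-\xi^2)^nd\xi,\qquad
r_{\rm rms}^2=\frac{3r^2}{2n+5}.
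$$

Let $G_A(c)$ be the Glauber value of $R_A$ for a constant cross section $c$. We define the effective cross section by $G_A(\sigma_A^{\rm eff}(\gamma))=R_A(\gamma)$.

**Bound 3.** *Let $A$ and $B$ have densities (6) with $n_B\le n_A$ and $T_B\ge T_A$, and put $\lambda=\ell_B/\ell_A$. For any distribution of growing histories,*

$$
\sigma_B^{\rm eff}(\lambda\gamma)\le\sigma_A^{\rm eff}(\gamma). \tag{7}
$$

*Equality holds for a constant cross section, so the bound is the best possible for every value of $R_A$.*

*Proof.* Label a vertex by $y=1-b^2/r^2$, where $b$ is the impact parameter, and by the fraction $v$ of the column at $b$ which lies ahead of it. The column contains $Ty^p$ nucleons per unit area. The vertices are distributed as $(p+1)y^p\,dy\,dv$ on the unit square. With $Y=Ty^pv$, the mean of $e^{-cY}$ is

$$
G(c)=\sum_{j\ge0}\frac{(-cT)^j}{(j+1)!}\,\frac{p+1}{p+1+jp}. \tag{8}
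$$

Let $\varphi_n(v)$ be the value of $\rho/\rho_0$ at the point $v$ of the central line. Every other line has the same profile, shortened by the factor $\sqrt y$. The distance between the points $v$ and $sv$ on a line is therefore $\ell\sqrt y\,Z_n(s,v)$, where

$$
Z_n(s,v)=\int_{sv}^{v}\frac{dv'}{\varphi_n(v')} .
$$

The optical depth is

$$
X=Y\,m(y,v),\qquad m(y,v)=\int_0^1ds\;\sigma\big(\ell\sqrt y\,Z_n(s,v)/\gamma\big).
$$

Below, $m_A$ is taken at $\gamma$ and $m_B$ at $\lambda\gamma$, so that the ratio $\ell/\gamma$ is the same in both.

*Step 1: $m_A$ is non-decreasing in $y$ and $v$, and $m_B\le m_A$.*

Monotonicity in $y$ is immediate. The derivative $\varphi_n'(v)$ equals $-\ell$ times the longitudinal derivative of $\ln\rho$. Since $\ln\rho$ is concave, so is $\varphi_n$, and hence $\varphi_n(v)/v$ is non-increasing. This gives

$$
\partial_vZ_n=\frac1{\varphi_n(v)}-\frac{s}{\varphi_n(sv)}\ge0 .
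$$

For the comparison it suffices to show $\varphi_{n_B}\ge\varphi_{n_A}$. This is trivial if $n_B=0$. For $n>0$, consider $U=-\ln(\rho/\rho_0)$ along the central line, weighted by $\rho$. Its density is proportional to $e^{-U-U/n}(1-e^{-U/n})^{-1/2}$. The logarithmic derivative of this density is

$$
-1-\frac{\psi(U/n)}{U},\qquad \psi(a)=\frac{3a+a\coth(a/2)}{4}.
$$

Since $\psi$ is increasing, (L) shows that lowering $n$ lowers every quantile of $U$. But $-\ln\varphi_n(v)$ is the quantile of order $|1-2v|$, and the claim follows.

*Step 2: decomposition into Glauber terms.*

We have

$$
1-e^{-Ym}=\int_0^\infty dc\;Ye^{-cY}\,\theta(m-c).
$$

For a single history this gives

$$
D=\int_0^\infty dc\;g(c)\,P_c(m>c),\qquad g=-G', \tag{9}
$$

where $P_c$ is the probability measure with density proportional to $y^{2p}v\,e^{-cTy^pv}$.

Put $x=cTy^p$ and $H(x)=\int_0^x x'e^{-x'}dx'$. Under $P_c$:

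- $y$ has a density proportional to $H(cTy^p)$ on $(0,1)$;
- $x$ has a density proportional to $x^{1/p-1}H(x)$ on $(0,cT)$;
- at given $y$, the variable $v$ has a density proportional to $ve^{-xv}$.

We also need the decreasing function

$$
\epsilon(x)=\frac{xH'(x)}{H(x)}=\Big[\int_0^1v\,e^{x(1-v)}dv\Big]^{-1}.
$$

*Step 3: comparison of the measures.*

The ratio of the $y$-densities of $B$ and $A$ has the logarithmic derivative

$$
\frac1y\big[p_B\,\epsilon(cT_By^{p_B})-p_A\,\epsilon(cT_Ay^{p_A})\big]\le0,
$$

because $p_B\le p_A$ and $T_By^{p_B}\ge T_Ay^{p_A}$. The ratio of the $x$-densities is proportional to $x^{1/p_B-1/p_A}$ below $cT_A$ and infinite above, so it is non-decreasing.

Draw $y_A$ and $y_B$ at the same quantile. In each nucleus $x$ increases with $y$, so $x_A$ and $x_B$ are also at the same quantile. By (L), both $y_B\le y_A$ and $x_B\ge x_A$ hold. Next draw $v_A$ and $v_B$ at the same conditional quantile. Since $x_B\ge x_A$, (L) gives $v_B\le v_A$.

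By Step 1, $m_B(y_B,v_B)\le m_A(y_A,v_A)$, and so $P_c^B(m_B>c)\le P_c^A(m_A>c)$. Let $W(c)=\langle P_c^A(m_A>c)\rangle$, which lies between 0 and 1. Averaging (9) over histories gives

$$
D_A(\gamma)=\int g_AW\,dc,\qquad D_B(\lambda\gamma)\le\int g_BW\,dc . \tag{10}
$$

*Step 4: the extremal $W$.*

Integration over $v$ gives

$$
g(c)=\frac{p+1}{c^2T}\int_0^1H(cTy^p)\,dy .
$$

Hence $d\ln g/d\ln c$ equals $-2$ plus the mean of $\epsilon(x)$ under $P_c$. Since $x_B\ge x_A$ and $\epsilon$ decreases, $g_B/g_A$ is non-increasing.

Let $c_0=\sigma_A^{\rm eff}(\gamma)$ and $C=g_B(c_0)/g_A(c_0)$. By the definition of $c_0$, $\int g_A\,[W-\theta(c_0-c)]\,dc=0$. Therefore

$$
D_B(\lambda\gamma)-[1-G_B(c_0)]\le\int(g_B-Cg_A)\,[W-\theta(c_0-c)]\,dc\le0,
$$

because the two factors have opposite signs on each side of $c_0$. Thus $R_B(\lambda\gamma)\ge G_B(c_0)$, which is (7). ∎

For $n_A=n_B$, the inequalities (5) and (7) describe the allowed range completely. At given $R_A(\gamma)$, the ratio $R_B(\lambda\gamma)$ can take any value from $G_B(\sigma_A^{\rm eff})$ up to $R_A(\gamma)$. The upper end is approached by mixing $\sigma=0$ with a very large constant $\sigma$. Further mixtures fill the interval.

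## 3. The bounds and the data

All theoretical numbers below follow from the explicit formulae of Section 2. We use the rms charge radii 2.5582, 3.0055 and 4.1884 fm for $^{14}$N, $^{20}$Ne and $^{84}$Kr [15]. The nitrogen and krypton ratios come from the HERMES tables for [3]. We have not used the individual neon points of [4]. Instead we test the factor of two reported in [1].

Table 1 shows Bound 1 for two geometries, both of which satisfy its assumptions.

- Geometry I has $r=\sqrt{5/3}\,r_{\rm rms}$, $\mathcal N=A-1$ and $\sigma_h=25$ mb.
- Geometry II has the parameters of [5]: $r=(1.12A^{1/3}-0.86A^{-1/3})$ fm, $\rho=0.17$ fm$^{-3}$ and $\sigma_h=20$ mb.

**Table 1.** The largest attenuation on neon compatible with a given attenuation on nitrogen.

| Geometry | $l$ (fm) | $D_{\rm N}$ | largest $D_{\rm Ne}$ | largest ratio |
|---|---|---|---|---|
| I | 4.5 | 0.0190 | 0.0428 | 2.26 |
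| I | 4.2 | 0.0275 | 0.0544 | 1.98 |
| I | 4.0 | 0.0343 | 0.0631 | 1.84 |
| I | 3.5 | 0.0554 | 0.0880 | 1.59 |
| I | 3.0 | 0.0827 | 0.1177 | 1.42 |
| II | 2.9 | 0.0344 | 0.0679 | 1.97 |
| II | 2.5 | 0.0596 | 0.0997 | 1.67 |
| II | 2.0 | 0.1030 | 0.1494 | 1.45 |

A factor of two is thus possible for weak attenuation. It is impossible once $D_{\rm N}\ge0.028$ in geometry I, or $D_{\rm N}\ge0.035$ in geometry II. The measured $D_{\rm N}$ for charged hadrons is at least 0.035 in every bin of the energy fraction $z$ above 0.2. At the central values, no formation law can therefore produce a factor of two in any of these bins.

The margin is small, however. Near $z=0.55$ one has $D_{\rm N}=0.044\pm0.009\,({\rm stat})\pm0.018\,({\rm syst})$. A neon attenuation of 0.088 requires only $D_{\rm N}\ge0.055$ in geometry I. Identified positive pions on nitrogen give $0.066\pm0.022$ in this bin, which meets the requirement.

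The two samples compared in [1] are also not equivalent. The nitrogen sample includes protons, to which HERMES attributed the weaker attenuation of positive hadrons [2], and the cuts on the photon energy $\nu$ differ [2, 4]. The violation of (3) therefore does not refute absorption.

The $\nu$-dependence gives a more restrictive test, but it needs two further assumptions. We take $\gamma\propto\nu$, as in the Lund estimate [16]. We also take the distribution of the other variables to be the same in the bins compared, which the acceptance ensures only approximately. For $\gamma\propto\sqrt\nu$, closer to the string Lorentz factor of [1], the energy ratios $\lambda$ below must be replaced by $\lambda^2$.

If nitrogen and neon have the same shape, whatever it is, the measured radii give $\lambda=1.175$ and $k=19/(13\lambda^2)=1.059$. The two nuclei have almost the same thickness, and (5) becomes

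$$
R_{\rm N}(\nu)^{1.059}\le R_{\rm Ne}(1.175\,\nu)\le R_{\rm N}(\nu). \tag{11}
$$

For example, $R_{\rm N}=0.951$ at 12 GeV confines $R_{\rm Ne}$ at 14.1 GeV to the interval from 0.948 to 0.951, for the same hadron sample. The experimental error of 0.020 is much larger than this theoretical freedom.

For the Woods–Saxon densities of [5], with a common diffuseness, take $\lambda=1.163$, the ratio of the radius parameters. The ratio $\rho_{\rm Ne}(\lambda\mathbf x)/\rho_{\rm N}(\mathbf x)$ has the form $(1+e^{a})/(1+e^{\lambda a})$. This is at most 1 for $a\ge0$, and at most $1+(\lambda-1)|a|e^{a}\le1+(\lambda-1)/e$ for $a<0$. So we may take $k=1.232$. With $\mathcal N_{\rm N}/\mathcal N_{\rm Ne}=0.70$, (4) gives

$$
D_{\rm Ne}(1.163\,\nu)\le1.44\,D_{\rm N}(\nu). \tag{12}
$$

Suppose now that $D_{\rm Ne}\ge2D_{\rm N}$ from 8 to 16 GeV. Then each step $\nu\to\lambda\nu$ multiplies $D_{\rm N}$ by at most 0.53 according to (11), or by at most 0.72 according to (12). Four steps fit into this range, and for growing histories $D_{\rm N}$ cannot rise with $\nu$. Starting from the measured $D_{\rm N}=0.077$ at 8 GeV, we obtain $D_{\rm N}\le0.006$ or $0.021$, respectively, at 16 GeV. The measured value is $0.040\pm0.014$. The central values again exclude the factor of two, this time for diffuse nuclei and with no limit on the cross section.

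Finally, Bound 3 relates nitrogen to krypton. We take $\mathcal N=A-1$ and the measured radii, with $n=2$ for nitrogen and $n=\frac12$ for krypton. The central nucleon densities are then 0.168 and 0.164 fm$^{-3}$. We find $T_{\rm N}=0.738$ fm$^{-2}$, $T_{\rm Kr}=1.506$ fm$^{-2}$ and $\lambda=1.97$. Since $\sigma^{\rm eff}$ cannot rise with $\gamma$, we may compare bins whose energies differ by a factor of two.

**Table 2.** Effective cross sections from (8) for charged hadrons with $z>0.2$. Statistical and systematic errors are added in quadrature.

| $\nu_{\rm N}$, $\nu_{\rm Kr}$ (GeV) | $R_{\rm N}$ | $R_{\rm Kr}$ | $\sigma^{\rm eff}_{\rm N}$ (mb) | $\sigma^{\rm eff}_{\rm Kr}$ (mb) |
|---|---|---|---|---|
| 8, 16 | $0.923\pm0.032$ | $0.823\pm0.014$ | $3.8\pm1.7$ | $4.1\pm0.4$ |
| 10, 20 | $0.931\pm0.027$ | $0.856\pm0.021$ | $3.4\pm1.4$ | $3.2\pm0.5$ |

The data satisfy (7) within errors, and the central values lie practically on the bound. Read in the other direction, the krypton data require $D_{\rm N}\ge0.082\pm0.007$ at 8 GeV and $D_{\rm N}\ge0.066\pm0.010$ at 10 GeV. The measured central values are 0.077 and 0.069. They are thus about the smallest that any model with growing histories permits for these densities.

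## 4. Conclusions

We have found the steepest $A$-dependence allowed by geometrical absorption in two settings. For uniform nuclei at equal energy and a bounded cross section, the extreme case is a fixed formation length. For the diffuse densities (6) at rescaled energy and growing cross sections, it is the Glauber model without formation time. For other densities, including Woods–Saxon, we have the bound (4), which we do not claim to be optimal.

The suggestion of Fiałkowski and Wit is thereby proved for uniform nuclei, with the parameters of Table 1, whenever the nitrogen attenuation is at least 3.5%. It is false for sufficiently weak attenuation. The HERMES central values lie in the excluded region, but the systematic error reaches outside it, so the data do not rule out absorption. A decisive test would compare identical hadron samples in fixed bins of $z$ at energies $\nu$ and $\lambda\nu$. If the formation lengths scale with $\nu$, a violation of (11) beyond the uncertainty of the nuclear shapes would exclude all models of the form (1) at once.

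## References

[1] K. Fiałkowski, R. Wit, arXiv:0705.4354 (2007).

[2] A. Airapetian et al. (HERMES), *Eur. Phys. J.* **C20**, 479 (2001).

[3] A. Airapetian et al. (HERMES), *Phys. Lett.* **B577**, 37 (2003).

[4] A. Airapetian et al. (HERMES), *Nucl. Phys.* **B780**, 1 (2007).

[5] K. Fiałkowski, R. Wit, hep-ph/0702058 (2007).

[6] A. Accardi, D. Grünewald, V. Muccifora, H.J. Pirner, *Nucl. Phys.* **A761**, 67 (2005).

[7] H.P. Blok, L. Lapikás, nucl-th/0512024 (2005).

[8] K. Gallmeister, U. Mosel, *Nucl. Phys.* **A801**, 68 (2008).

[9] W.K. Brooks, J.A. López, arXiv:2004.07236 (2020).

[10] M. Li, Z. Ye, J. Gao, X. Shen, H. Xing, Y. Zhao, arXiv:2607.08669 (2026).

[11] A. Accardi, nucl-th/0604041 (2006); N. Akopov, L. Grigoryan, Z. Akopov, arXiv:0810.4841 (2008).

[12] P. Jain, B. Pire, J.P. Ralston, *Phys. Rep.* **271**, 67 (1996); N.N. Nikolaev, nucl-th/9304015 (1993).

[13] A.B. Zamolodchikov, B.Z. Kopeliovich, L.I. Lapidus, *JETP Lett.* **33**, 595 (1981).

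[14] M. Shaked, J.G. Shanthikumar, *Stochastic Orders*, Springer (2007), Section 1.C.

[15] I. Angeli, K.P. Marinova, *At. Data Nucl. Data Tables* **99**, 69 (2013).

[16] A. Białas, M. Gyulassy, *Nucl. Phys.* **B291**, 793 (1987).
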